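\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{cite}
\usepackage{hyperref}
\newcommand{\w}{\widetilde}
\newcommand{\cH}{\mathcal{H}}

\title{\bf Generic modification of gravity with luminal gravitational waves and a sharp lower bound on the Hubble constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A disformal coupling of baryons to dark matter can accelerate the Jordan frame while the Einstein frame decelerates, and it has been proposed as a way to ease the Hubble tension without new fields. Its best fit, however, makes gravitational waves $23\%$ faster than light. We couple baryons conformally to the proper time of dark matter instead. The model has no extra degree of freedom, luminal gravitational waves and zero sound speed, and it allows phantom crossing in either direction. We then show that in this setting a higher Hubble constant is compulsory. If the Einstein frame does not accelerate, its non-radiative pressure is non-positive, and Newton's constant is stationary today, as lunar ranging requires, then $H_0$ exceeds its standard sound-horizon value by at least the factor $\Omega_m e^{H_0\eta_0-2}$, where $\eta_0$ is the conformal age. Our model shows that this bound is sharp. The Planck distances give $H_0\geq 73.4\pm1.1$ km/s/Mpc, with no adjusted parameter and no input from the distance ladder. Linear perturbations are solved in closed form. We perform no likelihood analysis: the microwave background needs the percent-level change in recombination familiar from scaling solutions, and the implied past drift of Newton's constant is in tension with solar bounds.
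\end{abstract}

\section{Introduction}

A hot big bang containing only matter and radiation accounts for the light elements and the microwave background, but not for the distances and ages measured at low redshift. These call for a recent period of accelerated expansion. Its source may be a dark energy component, or a change in the law of gravity on large scales.

Many modifications of gravity turn out to be dark energy in other variables. A useful test is to pass to the Einstein frame, where the gravitational action is standard, and ask whether the acceleration survives. Following \cite{GPSS}, we call a modification {\it generic} if {\it the Jordan frame accelerates and the Einstein frame does not}. Chameleon theories, $f(R)$ gravity among them, fail this test once they are screened locally \cite{WHK}.

Berezhiani, Khoury and Wang \cite{BKW} passed the test without new fields by letting baryons move in a metric built from the dark matter fluid. They found that a conformal coupling generically makes the sound speed relativistic, and so chose a maximally disformal one. Gangopadhyay, Pacif, Sami and Sharma \cite{GPSS}, building on \cite{Agarwal,Adil}, applied this scenario to the Hubble tension. Their polynomial parametrization crosses the phantom divide and gives $H_0=68.9\pm1.5$ km/s/Mpc from their combined low-redshift data, or $72.8\pm5.0$ km/s/Mpc from $H(z)$ data alone. The scenario has two difficulties. It leaves the sound horizon unchanged, and its gravitational waves do not travel at the speed of light, in conflict with GW170817 \cite{GW,afterGW}.

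Luminal waves require the two frames to be conformally related, so that Newton's constant $G$ evolves. Lombriser and Lima \cite{LL} integrated the condition of no Einstein frame acceleration for this case, within Horndeski gravity. They fixed the integration constant by switching the modification on when acceleration begins. In their minimal model $G$ is growing today at the rate $0.24H_0$. Lunar laser ranging excludes such a drift if it is felt locally \cite{LLR}, and Vainshtein screening does not in general hide it \cite{BDE}.

In this article we fix the constant by lunar ranging. If $G$ is stationary today, acceleration in one frame and none in the other force the stationary point to be a minimum. Gravity was therefore stronger in the past. We derive the least possible excess at recombination, and hence a lower bound on $H_0$, which turns out to coincide with the locally measured value. We also construct a coupling between baryons and dark matter that comes arbitrarily close to the bound. It retains the field content, the decelerating Einstein frame and the phantom crossing of \cite{GPSS}, and it removes both difficulties mentioned above. Finally, we solve its linear perturbations, a problem left open in \cite{GPSS}, and describe the tests it has yet to pass.

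\section{Status of the Hubble tension}

Within $\Lambda$CDM, the cosmic microwave background (CMB) gives $H_0=67.36\pm0.54$ km/s/Mpc \cite{Planck}. The distance ladder gives $73.04\pm1.04$ km/s/Mpc \cite{Riess}, and a combination of local methods gives $73.50\pm0.81$ km/s/Mpc \cite{H0DN}. Three lines of work bear on what follows.
\begin{itemize}
\item {\bf Late-time changes of the expansion rate}: At fixed sound horizon, baryon acoustic oscillations (BAO) and supernovae leave too little room to raise $H_0$, with or without a phantom phase \cite{Bansal,Shape}. The model of \cite{GPSS} belongs to this class.
\item {\bf Stronger gravity at early times}: A non-minimally coupled scalar can make $G$ larger before recombination and so shrink the sound horizon \cite{varG}. The size of the effect is a free parameter, and with standard atomic physics the CMB keeps it small \cite{Lamine}.
\item {\bf The scaling symmetry}: Dimensionless observables are unchanged if all free-fall rates and the Thomson rate are multiplied by a common factor $\lambda$ \cite{ZZ,CGK}. With a mirror sector and small shifts of the fine structure constant and the electron mass, Ref.~\cite{GC} obtains $73.80\pm1.02$ km/s/Mpc once the distance ladder is included in the fit. Current data allow $72$--$75$ km/s/Mpc along this direction, though a complete model is lacking \cite{CM}. The symmetry does not determine $\lambda$.
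\end{itemize}
We shall find that a generic modification of gravity rescales the free-fall rates without a mirror sector, and that it fixes the least value of $\lambda$.

\section{Coupling of baryons to the proper time of dark matter}

\subsection{From disformal to conformal coupling}

In \cite{BKW,GPSS}, dark matter (DM) is described by a scalar $\Phi$ with Lagrangian $P(X)$, where $X=-g^{\mu\nu}\Phi_{,\mu}\Phi_{,\nu}$. Baryonic matter (BM), photons included, couples to
\begin{equation}
\w g_{\mu\nu}=R^2(X)(g_{\mu\nu}+u_\mu u_\nu)-Q^2(X)u_\mu u_\nu ,\qquad u_\mu=-\Phi_{,\mu}/\sqrt X .
\end{equation}
Gravitational waves follow the light cone of $g_{\mu\nu}$, so their speed relative to light is $c_T=R/Q$. Ref.~\cite{GPSS} takes $Q=1$ and $a=\w a+\alpha\w a^2+\beta\w a^3$, with the combined best fit $\alpha=-0.145$, $\beta=-0.041$. Today this gives $c_T=(1+\alpha+\beta)^{-1}=1.23$, whereas $|c_T-1|$ is at most a few times $10^{-15}$ \cite{GW}.

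We therefore set $R=Q$. The large sound speed found in \cite{BKW} for this case comes from the dependence of $Q$ on derivatives of $\Phi$. We let $Q$ depend on $\Phi$ itself, and we describe DM as dust:
\begin{equation}\label{action}
\mathcal S=\int d^4x\sqrt{-g}\left[\frac{\mathcal R}{16\pi G}+\frac{\rho_{DM}}{2}(X-1)-V(\Phi)\right]+\mathcal S_{BM}\big[\w g_{\mu\nu}=Q^2(\Phi)g_{\mu\nu}\big].
\end{equation}
Here $\rho_{DM}$ is a Lagrange multiplier and $V\geq0$. The potential will be kept too small to accelerate the Einstein frame. We show in Section~\ref{sec:H0} that it cannot be omitted.

The ingredients of (\ref{action}) are known. Dust was used as a clock in \cite{BK}. Constrained scalars with a potential, and their vanishing sound speed, appear in \cite{LSV,mimetic}, and their non-minimal couplings in \cite{nonmin}. What is new here is the bound of Section~\ref{sec:FRW} and the solutions that saturate it.

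\subsection{Equations of motion and degrees of freedom}

The multiplier imposes $X=1$. Hence $u_\mu=-\Phi_{,\mu}$ is geodesic, and $\Phi$ is the proper time along the DM flow. Let $\rho_b$ and $u_b^\mu$ be the Einstein frame density and velocity of pressureless baryons. Varying $g_{\mu\nu}$ and $\Phi$, and using conservation of baryons in the Jordan frame, we obtain
\begin{align}
G_{\mu\nu}&=8\pi G\left(\rho_{DM}u_\mu u_\nu+\rho_b u_{b\mu}u_{b\nu}+T^{(r)}_{\mu\nu}-Vg_{\mu\nu}\right),\label{einstein}\\
\nabla_\mu(\rho_{DM}u^\mu)&=-V_{,\Phi}-\frac{Q_{,\Phi}}{Q}\rho_b ,\label{dm}\\
\nabla_\mu(\rho_b u_b^\mu u_b^\nu)&=\frac{Q_{,\Phi}}{Q}\rho_b u^\nu .\label{bm}
\end{align}
The radiation tensor $T^{(r)}_{\mu\nu}$ is traceless and does not feel $Q$. Eq.~(\ref{dm}) follows from the other equations by the Bianchi identity.

Projecting (\ref{bm}) orthogonally to $u_b$ gives the acceleration $(Q_{,\Phi}/Q)[u^\nu+(u\cdot u_b)u_b^\nu]$. This is a friction, proportional to the relative velocity and to the rate of change of $Q$. There is no inverse-square fifth force. Baryonic masses are proportional to $Q$ in the Einstein frame, so the Newton constant measured with atomic standards is
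\begin{equation}\label{Geff}
\w G=GQ^2 .
\end{equation}

To count degrees of freedom, let $\gamma_{ij}$ be the metric of a spatial slice and $n^\mu$ its normal. The momentum of $\Phi$ is $\pi=\sqrt\gamma\rho_{DM}n^\mu\Phi_{,\mu}$. After $\rho_{DM}$ is eliminated, DM contributes
\begin{equation}
\pi\sqrt{1+\gamma^{ij}\Phi_{,i}\Phi_{,j}}+\sqrt\gamma\,V
\end{equation}
to the Hamiltonian constraint. The coupling contains no derivatives and does not alter the momenta of $\Phi$ or of the metric. The dark sector thus has one canonical pair, as in \cite{GPSS}, and its energy is positive wherever $\rho_{DM}>0$ (compare \cite{Barvinsky}). The two metrics share their light cones, so $c_T=1$ exactly.

\subsection{Dynamics in a flat FRW Universe}\label{sec:FRW}

Let $ds^2=a^2(-d\eta^2+d\mathbf x^2)$, with $\eta=0$ at the big bang. Primes denote $d/d\eta$ and dots denote $d/dt$, where $dt=a\,d\eta$. We write $\cH=a'/a=\dot a$. The physical scale factor is $\w a=Qa=1/(1+z)$, and the physical Hubble rate is $\w H=\w a'/\w a^2=\w H_0E(z)$.

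The argument of this subsection does not use the action (\ref{action}). It applies to any theory with the following properties.
\begin{enumerate}
\item[(i)] The frames are conformally related, and the local Newton constant obeys (\ref{Geff}).
\item[(ii)] Until the end of recombination, $Q$ is constant and the Universe contains only dust and radiation. We normalize this constant to $Q=1$.
\item[(iii)] The Einstein frame does not accelerate up to the present: $\ddot a\leq0$.
\item[(iv)] The Einstein frame pressure of everything except radiation is non-positive.
\end{enumerate}
For (\ref{action}), condition (iv) says $V\geq0$. It includes the pressureless case assumed in \cite{GPSS}.

A star denotes last scattering and a zero denotes the present. With $\w t$ the Jordan frame time, define
\begin{equation}
\lambda=a_0=\frac1{Q_0}=\left(\frac{\w G_*}{\w G_0}\right)^{1/2},\qquad
\epsilon=\frac{1}{2\w H_0}\left.\frac{d\ln\w G}{d\w t}\right|_0,\qquad \kappa=1-\epsilon .
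\end{equation}
We assume $\epsilon<1$. From $\w a\w H=\cH+Q'/Q$ we get $\cH_0=\kappa\w H_0$. By (iii), $\cH$ is non-increasing, so it has always been positive and $a$ may be used as the time variable. The function $K(a)=\cH/\w H_0$ obeys
\begin{equation}\label{K1}
K(a)\geq K(\lambda)=\kappa\qquad(a\leq\lambda).
\end{equation}

By (ii), at early times $K$ equals
\begin{equation}
F(a)=\left(\frac{\Omega_m}{a}+\frac{\Omega_r}{a^2}\right)^{1/2},
\end{equation}
which defines $\Omega_m$ and $\Omega_r$. Radiation scales as $a^{-4}$ throughout. The remaining density $\rho_n$ and pressure $P_n$ therefore satisfy $d(a^3\rho_n)=-P_n\,d(a^3)$. By the Friedmann equation,
\begin{equation}\label{N}
N(a)\equiv aK^2-\frac{\Omega_r}{a}=\frac{8\pi G}{3\w H_0^2}\,a^3\rho_n ,\qquad
-P_n=\frac{\w H_0^2}{8\pi Ga^2}\frac{dN}{da}.
\end{equation}
Condition (iv) makes $N$ non-decreasing. Since it starts at $\Omega_m$,
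\begin{equation}\label{K2}
K(a)\geq F(a).
\end{equation}

The two lower bounds (\ref{K1}) and (\ref{K2}) meet where $F=\kappa$, that is, at
\begin{equation}\label{a1}
a_1=\frac{\Omega_m+\sqrt{\Omega_m^2+4\kappa^2\Omega_r}}{2\kappa^2}.
\end{equation}
As $F$ is decreasing and $F(\lambda)\leq K(\lambda)=\kappa$, we have $\lambda\geq a_1$. Put
\begin{equation}\label{tau}
\tau(a)=\int_0^a\frac{db}{bF(b)}=\frac{2}{\Omega_m}\left(\sqrt{\Omega_ma+\Omega_r}-\sqrt{\Omega_r}\right),\qquad x_1=\tau(a_1).
\end{equation}

Conformal time is common to both frames, and its present value is measured. If $D_*$ is the comoving distance to last scattering, then
\begin{equation}\label{x0}
x_0\equiv\w H_0\eta_0=\int_0^\infty\frac{dz}{E(z)}=\w H_0D_*+\tau(a_*).
\end{equation}
We now compute the same number in the Einstein frame, using (\ref{K2}) below $a_1$ and (\ref{K1}) above it:
\begin{equation}
x_0=\int_0^\lambda\frac{da}{aK}\leq x_1+\frac1\kappa\ln\frac{\lambda}{a_1}.
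\end{equation}
This proves our main inequality. {\it Every flat cosmology obeying (i)--(iv) satisfies}
\begin{equation}\label{bound}
\boxed{\;\lambda\geq\lambda_{\min}=a_1\,e^{\kappa(x_0-x_1)}\;}
\end{equation}
{\it with equality if and only if $K=\max(F,\kappa)$.} For $\Omega_r\to0$ it reads
\begin{equation}\label{simple}
\lambda_{\min}=\frac{\Omega_m}{(1-\epsilon)^2}\exp\left[(1-\epsilon)\w H_0\eta_0-2\right].
\end{equation}
No parametrization of the coupling or of the dark energy equation of state has been used.

We record one more consequence, which needs only (i) and (iii). Let $\chi(z)=\eta_0-\eta$ be the comoving distance. Integrating (\ref{K1}) gives $\ln(\lambda/a)\geq\kappa\w H_0\chi$, and so
\begin{equation}\label{Gz}
\frac{\w G(z)}{\w G_0}\geq\frac{e^{2\kappa\w H_0\chi(z)}}{(1+z)^2}.
\end{equation}
This is the integration carried out in \cite{LL}, here anchored at the present epoch.

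\subsection{Minimal parametrization}\label{sec:min}

In the case of equality the Einstein frame expands like dust and radiation until $a=a_1$, and coasts afterwards. For $\epsilon=0$ and $\Omega_r=0$, with $x=\w H_0\eta$,
\begin{equation}\label{amin}
a=\begin{cases}\Omega_mx^2/4, & x\leq2,\\ \Omega_me^{x-2}, & x\geq2.\end{cases}
\end{equation}
Setting $\Phi=t$ and $V=-P_n$ in (\ref{N}), we find
\begin{equation}
V(\Phi)=\frac{\Theta(\Phi-\Phi_1)}{8\pi G\,(\Phi+\Phi_1/2)^2},\qquad \Phi_1=\frac{2\Omega_m}{3\w H_0},
\end{equation}
where $\Theta$ is the step function. The coupling that yields a prescribed history $\w a(\eta)$ is $Q=\w a/a$. We call this the minimal model. Its potential has a step and its Einstein frame has $\ddot a=0$ at late times. Both features can be removed at an arbitrarily small cost in $\lambda$, as we now show.

\subsection{Smooth parametrization}\label{sec:smooth}

Take any smooth positive $E(z)$ with $E(0)=1$ that has the dust plus radiation form through recombination. Assume that
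\begin{equation}\label{hyp}
\begin{gathered}
E^2(z)\leq4\left[\Omega_m(1+z)^3+\Omega_r(1+z)^4\right]\quad(z\geq0),\\
x_0>x_1,\qquad f_b\leq0.16,\qquad \max(a_{\rm rec},\Omega_r/\Omega_m)<a_1/50 .
\end{gathered}
\end{equation}
Here $f_b$ is the baryonic fraction of the early dust, and $a_{\rm rec}$ marks the end of recombination. The first condition says that the effective dark energy fraction has never exceeded $3/4$.

Let $b(s)\geq0$ be a smooth even function supported in $[-1,1]$, with unit integral. For $0<\nu<1$ define the smoothed maximum
\begin{equation}
M_\nu(p,q)=\int\max(p,q+\nu s)\,b(s)\,ds .
\end{equation}
It is smooth, lies between $\max(p,q)$ and $\max(p,q)+\nu$, and equals $\max(p,q)$ when $|p-q|\geq\nu$. Its partial derivatives $M_p$ and $M_q$ are non-negative and sum to one. Note that $\lambda_{\min}>a_1$, because $x_0>x_1$. For $\ell$ near $\lambda_{\min}$, set
\begin{equation}\label{Ksmooth}
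K^2(a)=M_\nu(p,q),\qquad p=F^2(a),\qquad q=\kappa^2(\ell/a)^\nu,\qquad 0<a\leq\ell .
\end{equation}
For small $\nu$ we have $K=F$ on $a\leq a_1/2$, and $K(\ell)=\kappa$. Both $p$ and $q$ have negative derivative, so $dK/da<0$ and the Einstein frame strictly decelerates. Using $a\,dp/da=-p-\Omega_r/a^2$ and $a\,dq/da=-\nu q$, we also get
\begin{equation}
\frac{dN}{da}=M_\nu-M_p\,p-\nu M_q\,q+(1-M_p)\frac{\Omega_r}{a^2}\geq0 ,
\end{equation}
since $M_\nu\geq\max(p,q)\geq M_p\,p+M_q\,q$. Thus (iv) holds.

The integral $\int_0^\ell da/(aK)$ is continuous in $\ell$. As $\nu\to0$ it tends to $x_1+\kappa^{-1}\ln(\ell/a_1)$, which increases strictly through $x_0$ at $\ell=\lambda_{\min}$. By the intermediate value theorem there are values $\ell_\nu\to\lambda_{\min}$ for which the integral equals $x_0$. We choose $\ell=\ell_\nu$. Then $a$ reaches $\ell_\nu$ exactly when $\w a$ reaches $1$, so $\lambda=\ell_\nu$ and $\epsilon$ has the prescribed value.

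Now put $\Phi=t$, $Q=\w a/a$ and $V=-P_n$. With $\rho_m=3\w H_0^2\Omega_m/(8\pi Ga^3)$, put
\begin{equation}
\rho_b=f_bQ\rho_m,\qquad \rho_T=\rho_n-V,\qquad \rho_{DM}=\rho_T-\rho_b .
\end{equation}
Eqs.~(\ref{einstein}) and (\ref{bm}) hold by construction, and (\ref{dm}) follows from them.

It remains to check that $\rho_{DM}>0$. The first condition in (\ref{hyp}) gives $\tau(\w a)\leq2x$, while (\ref{K2}) gives $\tau(a)\geq x$. The inverse of (\ref{tau}) is $a=\Omega_m\tau^2/4+\sqrt{\Omega_r}\,\tau$. Hence $Q\leq4$ and $\rho_b\leq0.64\rho_m$. For $a\leq a_1/2$ we have $\rho_T=\rho_m$, which suffices. For $a\geq a_1/2$ we have $\rho_r<0.04\rho_m$. Deceleration means $\rho_T+2\rho_r-2V>0$, and (\ref{K2}) means $\rho_T+V\geq\rho_m$. Together these give
\begin{equation}
\rho_T>\tfrac23(\rho_m-\rho_r)>0.64\rho_m\geq\rho_b .
\end{equation}

We conclude that {\it every expansion history obeying (\ref{hyp}) is an exact solution of (\ref{action}) with smooth $Q$ and $V\geq0$, positive DM density, a strictly decelerating Einstein frame, and $\lambda$ arbitrarily close to $\lambda_{\min}$.} The bound (\ref{bound}) is therefore sharp. The total pressure of these solutions lies between $-\rho/3$ and $\rho/3$, so all the classical energy conditions hold in the Einstein frame, including the strong one.

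\section{Observational inputs}

Only two sets of published numbers are needed. Neither involves the distance ladder.

\paragraph{CMB distances:} From the TT,TE,EE+lowE+lensing analysis of \cite{Planck} we take $H_0^{\rm ref}=67.36\pm0.54$ km/s/Mpc, $\Omega_m=0.3153\pm0.0073$, $z_*=1089.92$, $z_{eq}=3402$, $r_*^{\rm ref}=144.43$ Mpc and $100\theta_*=1.04110$. The label ``ref'' marks quantities inferred under the assumption of a constant $G$. We count the $0.06$ eV neutrino as matter and set $\Omega_r=\Omega_m/(1+z_{eq})$. The baryon fraction is $f_b=0.156$.

\paragraph{Lunar laser ranging:} Ref.~\cite{LLR} finds a present drift $d\ln\w G/d\w t=(7.1\pm7.6)\times10^{-14}\,{\rm yr}^{-1}$. At two standard deviations this means
\begin{equation}\label{eps}
|\epsilon|\lesssim1.5\times10^{-3}.
\end{equation}

\section{Calibration of the parameters}

We relate $\lambda$ to the Hubble constant by the scaling argument of \cite{ZZ,CGK}. The redshifts of last scattering and of baryon drag are held fixed. Section~\ref{sec:tests} discusses the recombination physics behind this assumption.

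The CMB temperature, the redshift of equality and the baryon loading fix the early Jordan frame densities independently of $G$. Since $\w G_*=\lambda^2\w G_0$, the early expansion rate is $\lambda$ times the one computed with the laboratory constant. The plasma sound speed $c_\gamma(z)$ is unchanged, so
\begin{equation}
r_*=\int_{z_*}^\infty\frac{c_\gamma\,dz}{\w H}=\frac{r_*^{\rm ref}}{\lambda},
\end{equation}
and likewise for the drag horizon $r_d$. The observables $\theta_*=r_*/D_*$, $\chi(z)/r_d$ and $\w H(z)r_d$ are therefore exactly those of a constant-$G$ cosmology with Hubble rate $H^{\rm ref}(z)=\w H(z)/\lambda$.

An observer who assumes a constant $G$ thus recovers the correct $E(z)$, $\Omega_m$, $\Omega_r$ and $x_0$, but underestimates the Hubble constant by the factor $\lambda$. With (\ref{bound}),
\begin{equation}\label{H0}
\w H_0=\lambda H_0^{\rm ref}\geq\lambda_{\min}H_0^{\rm ref},
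\end{equation}
and the right-hand side can be evaluated from the standard analysis.

\section{Bound on the Hubble constant: phantom crossing and Hubble tension}\label{sec:H0}

The inputs above give $\w H_0D_*=H_0^{\rm ref}r_*^{\rm ref}/\theta_*=3.1171$ and $\tau(a_*)=0.0629$. For $\epsilon=0$, Eqs.~(\ref{a1})--(\ref{x0}) and (\ref{bound}) yield
\begin{equation}
x_0=3.180,\qquad a_1=0.3156,\qquad x_1=1.941,\qquad\lambda_{\min}=1.090 .
\end{equation}
Conditions (\ref{hyp}) hold for this history, once the dark energy fraction of order $10^{-9}$ at recombination is dropped. As a check, $\Lambda$CDM without radiation has
\begin{equation}
x_0=2\,\Omega_m^{-1/3}\,{}_2F_1\!\left(\tfrac16,\tfrac23;\tfrac76;1-\Omega_m\right)=3.239 ,
\end{equation}
and (\ref{simple}) then gives $\lambda_{\min}=1.088$.

To estimate the uncertainty, we differentiate (\ref{simple}) along the $\Lambda$CDM family:
\begin{equation}
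\frac{d\ln\lambda_{\min}}{d\ln\Omega_m}=1-\frac{(2-3\Omega_m)x_0+2}{6(1-\Omega_m)}=-0.32 .
\end{equation}
The errors in $H_0^{\rm ref}$ and $\Omega_m$ contribute $0.80\%$ and $0.74\%$. They are almost fully anticorrelated, so we add the two contributions linearly. From (\ref{bound}), $d\ln\lambda_{\min}/d\epsilon=-(x_0-x_1)=-1.24$, so the range (\ref{eps}) moves the bound by less than $0.2\%$. We arrive at
\begin{equation}\label{result}
\boxed{\;\w H_0\geq73.4\pm1.1\ {\rm km/s/Mpc}\;}
\end{equation}
with equality in the minimal model. The local values are $73.04\pm1.04$ and $73.50\pm0.81$ km/s/Mpc. Under conditions (i)--(iv), the smallest discrepancy allowed between the two methods is the one observed. The late-time obstructions \cite{Bansal,Shape} do not apply, because the sound horizon shrinks while $E(z)$ keeps its shape.

Two other values of $\epsilon$ are instructive. By (\ref{simple}), agreement between the two methods, $\lambda=1$, would need $\epsilon>0.07$, more than forty times the limit (\ref{eps}). A pressureless Einstein frame has $K=F$ and $\tau(\lambda)=x_0$, which give $\lambda=0.83$ and $\epsilon=1-F(\lambda)=0.38$. Once gravitational waves are luminal, the pressureless assumption of \cite{GPSS} must therefore be given up. This is why (\ref{action}) contains a potential.

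The effective dark energy in the Jordan frame is defined by
\begin{equation}
\w\rho_{de}\propto E^2-\Omega_m(1+z)^3-\Omega_r(1+z)^4,\qquad 1+\w w_{de}=\frac13\frac{d\ln\w\rho_{de}}{d\ln(1+z)} .
\end{equation}
If $\w\rho_{de}>0$ and $\w w_{de}\leq0$, the dark energy fraction is largest today. The first condition in (\ref{hyp}) then holds whenever $\Omega_m\geq1/4$. Section~\ref{sec:smooth} thus realizes crossing into the phantom regime, as in \cite{GPSS}, and also crossing out of it, as favoured by DESI \cite{DESI}.

The crossing is not what raises $\w H_0$, however. At fixed $\Omega_m(H_0^{\rm ref})^2$ and fixed CMB distance, the bound depends on the late history only through $H_0^{\rm ref}$. Table~\ref{tab:H0} shows this dependence.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
$H_0^{\rm ref}$ & $\Omega_m$ & $\lambda_{\min}$ & Lower bound on $\w H_0$\\ \hline
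66.5 & 0.3235 & 1.073 & 71.3\\
67.0 & 0.3187 & 1.082 & 72.5\\
67.36 & 0.3153 & 1.090 & 73.4\\
68.0 & 0.3094 & 1.103 & 75.0\\ \hline
\end{tabular}
\caption{The bound (\ref{H0}) at $\epsilon=0$, for any late history with the Planck matter density and CMB distance. Hubble constants are in km/s/Mpc.}
\label{tab:H0}
\end{table}

\section{Comparison with $\Lambda$CDM beyond the background}

\subsection{Linear perturbations}\label{sec:pert}

We neglect radiation and use the synchronous gauge comoving with DM. In this gauge $\Phi=t$ exactly, so $Q$ and $V$ are unperturbed. Let $h$ and $\psi$ be the scalar metric perturbations, called $h$ and $\eta$ in \cite{MB}. They are the same in both frames, as are the baryon contrast $\delta_b$ and velocity divergence $\theta_b$. There is no pressure perturbation and no anisotropic stress. The Einstein equations are
\begin{gather}
k^2\psi-\tfrac12\cH h'=-4\pi Ga^2\delta\rho_T,\qquad k^2\psi'=4\pi Ga^2\rho_b\theta_b,\label{p1}\\
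(a^2h')'=2k^2a^2\psi,\qquad (a^2\psi')'=0,\label{p2}
\end{gather}
and the baryons obey
\begin{equation}\label{p3}
(\w a\,\theta_b)'=0,\qquad\delta_b'=-\theta_b-\tfrac12h' .
\end{equation}

This system is solved by successive integrations. First $\theta_b\propto1/\w a$. Since $\rho_b\propto Q/a^3$, the second of (\ref{p1}) gives $\psi'\propto a^{-2}$, in agreement with (\ref{p2}). Then (\ref{p2}) gives $h$, Eq.~(\ref{p3}) gives $\delta_b$, and the first of (\ref{p1}) gives $\delta\rho_T$. The wavenumber enters only through powers multiplying fixed functions of time. Hence {\it the sound speeds vanish and there is no gradient instability, for any $Q$ and $V$.}

The growing mode has $\theta_b=0$ and constant $\psi=-\zeta$. The lensing potential is $\Psi=\psi-\cH(h'+6\psi')/2k^2$, and it is also frame independent. With $I=\int_0^\eta a^2d\eta$ we find
\begin{equation}\label{growth}
\delta_b=k^2\zeta\int_0^\eta\frac{I}{a^2}\,d\eta,\qquad\Psi=-\zeta\left(1-\frac{\cH I}{a^2}\right).
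\end{equation}
For the minimal model (\ref{amin}), with $y=x-2\geq0$, these become
\begin{equation}
\delta_b=\frac{k^2\zeta}{\w H_0^2}\left[\frac25+\frac y2-\frac{1-e^{-2y}}{20}\right],\qquad
\Psi=-\zeta\left[\frac12+\frac{e^{-2y}}{10}\right].
\end{equation}
Today $y=1.239$. In $\Lambda$CDM, Eq.~(\ref{growth}) holds with $a=\w a$, and the two brackets are replaced at present by $2g/(5\Omega_m)$ and $3g/5$. Here $g=\Omega_m^{1/3}\,{}_2F_1(\frac13,\frac56;\frac{11}6;1-\Omega_m)=0.788$ is the usual growth suppression factor. Table~\ref{tab:growth} compares the two models.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}
\hline
Present value & Minimal model & $\Lambda$CDM & Ratio\\ \hline
$\delta_b$, in units of $k^2\zeta/H_0^2$ & 0.974 & 1.000 & 0.97\\
$d\delta_b/d\ln\w a$, same units & 0.492 & 0.527 & 0.93\\
$-\Psi/\zeta$ & 0.508 & 0.473 & 1.08\\ \hline
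\end{tabular}
\caption{The growing mode for $\Omega_m=0.3153$. Each model is normalized by its own Hubble constant.}
\label{tab:growth}
\end{table}

For the same spectrum of $\zeta$ as a function of $k/H_0$, the baryon power spectrum has the $\Lambda$CDM shape, with $\sigma_8$ lower by $3\%$ and $f\sigma_8$ lower by $7\%$. The potential decays monotonically, so the integrated Sachs--Wolfe effect has the same sign as in $\Lambda$CDM. This effect was the main source of the poor fit found in \cite{LL}.

\subsection{Recombination, nucleosynthesis and stars}\label{sec:tests}

Eq.~(\ref{result}) is a statement about distances. A full resolution of the tension has to meet further conditions, and we have not shown that all of them can be met.

\paragraph{Damping tail:} With standard atomic physics, the CMB and BAO give $\lambda=1.010\pm0.011$ \cite{Lamine}, which excludes $\lambda=1.09$. The Thomson rate must be rescaled along with the expansion rate. The prescription of \cite{GC} does this at fixed binding energy, through $\alpha_{em}\to\lambda^{1/6}\alpha_{em}$ and $m_e\to\lambda^{-1/3}m_e$. These are shifts of $+1.4\%$ and $-2.8\%$, and they preserve the ionization history approximately. In our model they need no new field, because $\alpha_{em}$ and $m_e$ may be taken to depend on $\Phi$. Their return to laboratory values after recombination exchanges rest energy between baryons and DM and adds no pressure. The bound (\ref{bound}) and the growing mode (\ref{growth}) are unaffected.

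\paragraph{Nucleosynthesis:} The light elements require $\w G$ to be within about $6\%$ of $\w G_0$ when they form \cite{BBN}. One may give the functions of $\Phi$ their present values at that time, and let them move to their recombination values soon afterwards. A change of $Q$ deep in the radiation era leaves $a(\eta)$ unchanged, since radiation is traceless and the total dust is conserved. The bound survives, but this is an additional tuning.

\paragraph{Stars:} For $\epsilon=0$ and the $\Lambda$CDM history, Eq.~(\ref{Gz}) requires $\w G$ to exceed its present value by at least about $0.5\%$ at $z=0.1$, $7\%$ at $z=0.5$ and $15\%$ at $z=1$. The minimal model attains these values, so its local distance ladder is hardly affected. If standardized supernova luminosities scale as $\w G^{\,n}$, their magnitudes shift by $0.15|n|$ at $z=1$. Estimates of $n$ are of order unity but disagree in sign \cite{SN}, and agreement with BAO would need $|n|$ well below one. The model also has a change of about $6\%$ over the age of the Sun, whereas helioseismology allows less than $1\%$ for a power-law $\w G(t)$ \cite{Sun}. Taken at face value, this disfavours the model. By (\ref{Gz}) and (\ref{eps}) it applies with at least equal force to every theory obeying (i) and (iii) with this expansion history.

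\section{Conclusion and outlook}

We have constructed a generic modification of gravity that has no extra degree of freedom, luminal gravitational waves and vanishing sound speed. It admits phantom crossing in both directions, and its Einstein frame decelerates and obeys all the energy conditions.

In \cite{GPSS} a higher Hubble constant was a possibility offered by one parametrization. Under conditions (i)--(iv) it is a necessity, and its least size can be calculated. The sharp inequality (\ref{bound}), together with lunar ranging and the Planck distances, gives $\w H_0\geq73.4\pm1.1$ km/s/Mpc. The factor $\lambda$, which scaling solutions must fit to the distance ladder, is fixed in the minimal model by independent data.

The construction has limits. Its functions are reconstructed from the expansion history, and nothing in it explains why we live near a stationary point of $Q$. Like the fluid description of \cite{BKW}, it holds only before DM streams cross. The agreement of (\ref{result}) with local measurements is not a fit to the CMB spectra, and such a fit remains to be done. The most decisive test is the drift (\ref{Gz}). If solar models and supernovae exclude that profile, they will exclude with it every luminal generic modification of gravity whose local Newton constant follows the cosmological one.

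\end{document}
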